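\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hd}{\widehat{\mathcal D}}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\I}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
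\title{Irreducible modules of $\W_{1+\infty}$ with central charge $-N$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $\hd$ be the central extension of the Lie algebra of differential
operators on the circle. For each $c\in\C$, its irreducible vacuum module is a
simple vertex operator algebra (VOA) $\W_{1+\infty,c}$. For $c\notin\Z$, every
highest weight $\hd$-module of central charge $c$ is a module over this VOA.
For integral $c$ only special ones are. Frenkel, Kac, Radul and Wang [FKRW]
settled the case of a positive integer $c=N$. They identified the VOA with
$\W(gl_N)$, showed that its irreducible modules are the \emph{primitive}
$\hd$-modules, and computed their characters. A primitive module is one whose
highest weight has the generating series
$\sum_{i=1}^N (e^{r_ix}-1)/(e^x-1)$.

Kac and Radul [KR2] took up the same classification problem for $c=-N$. They
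realized $\W_{1+\infty,-N}$ as the algebra of $GL_N$-invariants of $N$ pairs
of free charged bosons and conjectured a list of modules. Wang [W] solved the
problem for $N=1$ and found that this list was too short. Adamovi\'c [A] then
constructed a $2N$-parameter family of irreducible modules for every $N$, and
conjectured that there are no others [A, Conjecture 5.1]. Linshaw [L] proved
that the irreducible modules are parametrized by a proper closed subvariety of
$\C^{N^2+2N}$. To our knowledge, neither this variety nor its dimension has
been determined for any $N\ge2$.

Our main result solves the problem for all $N$. \emph{The irreducible
$\W_{1+\infty,-N}$-modules are exactly the irreducible highest weight
$\hd$-modules of central charge $-N$ whose generating series has the form}
$$
 \Delta(x)=-\sum_{r\in\C}\Big(m_r\,\frac{e^{rx}-1}{e^x-1}+g_r(x)e^{rx}\Big),
$$
\emph{where $m_r\in\Z_+$, $\sum_r m_r=N$, and $g_r$ is a polynomial of degree
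less than $m_r$} (Theorem \ref{th:main}). We call these modules
\emph{coprimitive}. This completes the classification of [FKRW] to all central
charges. Adamovi\'c's family consists of the coprimitive modules with constant
$g_r$. It is Zariski dense, but for each $N\ge2$ it omits a family of dimension
$2N-1$, so his conjecture is false as stated.

The classification follows from a stronger statement, Theorem \ref{th:zhu},
which determines the Zhu algebra and the $C_2$-algebra of $\W_{1+\infty,-N}$.
Both are explicit integral domains whose normalization is a polynomial algebra
in $2N$ variables, and the second is the associated graded algebra of the
first. This agrees with the free field parametrization of generic modules that
Proch\'azka and Rap\v c\'ak [PR] proposed for corner vertex algebras.

Wang's method for $N=1$ is to compute with explicit singular vectors. This is
impractical in general, since the first singular vector of the vacuum module
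has weight $(N+1)^2$. We use only the leading terms of the determinantal
relations of [L]. In the $C_2$-algebra these leading terms become the minors of
a Hankel matrix. The same minors generate all relations among the leading terms
of Adamovi\'c's highest weights. So the upper bound that comes from [L] meets
the lower bound that comes from [A].

We also compute the characters of all these modules. Theorem \ref{th:char}
applies to every irreducible quasi-finite highest weight $\hd$-module, with any
central charge. It expresses the character as an explicit product times an
ordinary irreducible character of type $A$, which is given by Kazhdan--Lusztig
polynomials. For typical coprimitive modules the last factor is $1$. Special
classes of modules were treated in [FKRW, AFMO, KR2]. Our proof goes through
truncated current algebras, for which Wilson [Wi] found the irreducible
characters in rank one and Chaffe and Topley [CT] gave a recursive procedure
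in general. We derive a closed formula by a different, direct argument.

Sect.~1 introduces coprimitive modules and gives a finite test for recognizing
them. Sect.~2 deals with characters and is not used later. In Sect.~3 we find
relations in the $C_2$-algebra. Sect.~4 contains the commutative algebra. In
Sect.~5 we prove the main theorems.

\section{The Lie algebra $\hd$ and its coprimitive modules}

We use the conventions of [FKRW]. Let $D=t\partial_t$. The Lie algebra $\hd$ is
spanned by a central element $C$ and the operators $t^kf(D)$, where $k\in\Z$
and $f$ is a polynomial. For $k\ge0$ the bracket is
\begin{align*}
 [t^kf(D),t^lg(D)]={}&t^{k+l}\big(f(D+l)g(D)-f(D)g(D+k)\big)\\
 &+\delta_{k,-l}\sum_{-k\le j\le-1}f(j)g(j+k)\,C .
\end{align*}
Put $J^l_k=-t^k[D]_l$, where $[x]_l=x(x-1)\cdots(x-l+1)$. Throughout, $N$ is a
positive integer, $\Z_+=\{0,1,2,\dots\}$, and $\deg0=-1$.

For $\lambda\in\C[D]^*$ and $c\in\C$, let $V_c(\lambda)$ be the irreducible
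$\hd$-module generated by a vector $v$ with $t^kf(D)v=0$ for $k>0$,
$f(D)v=\lambda(f(D))v$ and $Cv=cv$. The \emph{generating series} of $\lambda$
is $\Delta_\lambda(x)=-\lambda(e^{xD})$. The module is \emph{quasi-finite} if
the eigenspaces of $D$ are finite-dimensional. By [KR1, Theorem 4.2], this
happens if and only if
\begin{equation}\label{eq:qf}
 (e^x-1)\Delta_\lambda(x)+c=\sum_{r\in\C}p_r(x)e^{rx},
\end{equation}
where the $p_r$ are polynomials and almost all of them are zero. In that case
we put
\begin{equation}\label{eq:nu}
 \nu_r(x)=\sum_{k\in\Z_+}p_{r-k}(x)\qquad(r\in\C).
\end{equation}

Let $\X_N\cong\C^{2N}$ be the space of pairs $(P,Q)$ of polynomials in $u$ with
$P$ monic of degree $N$ and $\deg Q<N$. Write
$$
 P=\prod_r(u-r)^{m_r},\qquad
 \Res_{u=r}\,e^{ux}\frac{Q(u)}{P(u)}\,du=g_r(x)e^{rx}.
$$
By partial fractions, this identifies the points of $\X_N$ with the collections
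$(m_r,g_r)_{r\in\C}$ such that $m_r\in\Z_+$, $\sum m_r=N$ and $\deg g_r<m_r$.

\begin{definition}
For $(P,Q)\in\X_N$, let $\lambda_{P,Q}$ be the weight with generating series
\begin{equation}\label{eq:coprim}
 -\sum_r\Big(m_r\,\frac{e^{rx}-1}{e^x-1}+g_r(x)e^{rx}\Big).
\end{equation}
The modules $V_{-N}(\lambda_{P,Q})$ are called \emph{coprimitive}.
\end{definition}

Expand $Q/P=\sum_{l\ge0}z_lu^{-l-1}$ at infinity. Then
$\sum_rg_r(x)e^{rx}=\sum_lz_lx^l/l!$. The remaining part of \eqref{eq:coprim}
has Taylor coefficients that are symmetric polynomials in the roots of $P$.
Hence $\lambda_{P,Q}(f(D))$ is a polynomial function on $\X_N$ for every $f$.

A coprimitive module is quasi-finite, with
\begin{equation}\label{eq:pg}
 p_r=g_r-g_{r-1}-m_r,\qquad \nu_r=g_r-M_r,\qquad
 \text{where } M_r=\sum_{k\in\Z_+}m_{r-k}.
\end{equation}
Different pairs $(P,Q)$ may give the same module, so it is useful to have a
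test in terms of $\lambda$ alone.

\begin{proposition}\label{prop:test}
Let $V_{-N}(\lambda)$ be quasi-finite. Define integers $\mu_r$ $(r\in\C)$ by
$\mu_r=0$ for $\operatorname{Re}r\ll0$ and
$$
 \mu_r=\mu_{r-1}+1+\deg(\nu_r+\mu_{r-1}).
$$
Then $V_{-N}(\lambda)$ is coprimitive if and only if $\mu_r\le N$ for all $r$.
\end{proposition}

\begin{proof}
Put $T_r(M)=M+1+\deg(\nu_r+M)$ for $M\in\Z$. If $\nu_r$ is not constant, $T_r$
is a translation. Otherwise $T_r(M)\in\{M,M+1\}$. In both cases $T_r$ is
non-decreasing and $T_r(M)\ge M$. For integers $M'\ge M$ we have
\begin{equation}\label{eq:T}
 \deg(\nu_r+M')<M'-M\iff M'\ge T_r(M).
\end{equation}
This is clear for $M'=M$. For $M'>M$ it holds because adding a constant does
not affect the property of having degree less than $M'-M$.

Suppose the module is coprimitive. Then $M_r\ge T_r(M_{r-1})$ by \eqref{eq:pg}
and \eqref{eq:T}. Induction along each class mod $\Z$ gives
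$\mu_r\le M_r\le N$.

Conversely, suppose $\mu_r\le N$ for all $r$. Put $m_r=\mu_r-\mu_{r-1}\ge0$ and
$g_r=\nu_r+\mu_r$. The function $\mu$ vanishes on all but finitely many classes
mod $\Z$, and it is monotone and bounded on each class. So almost all $m_r$ are
zero. By \eqref{eq:T}, $\deg g_r<m_r$, and \eqref{eq:pg} holds by construction.
Finally, $\sum m_r=-\sum p_r(0)=N$ by \eqref{eq:qf}.
\end{proof}

\section{Characters of quasi-finite $\hd$-modules}

For a highest weight module $L$ with highest weight $\mu$, let
$\chi(L)=\sum_\eta\dim L_{\mu-\eta}\,e^{-\eta}$ be its normalized character.
Inequalities between characters are meant coefficientwise. We use two standard
facts.

The first is \emph{semicontinuity}. A weight multiplicity of an irreducible
highest weight module is the rank of the Shapovalov pairing between raising and
lowering PBW monomials. The entries of this pairing are polynomials in the
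highest weight and the structure constants. Suppose these data depend
continuously on a parameter $\epsilon$. A minor that is non-zero at
$\epsilon=0$ stays non-zero nearby. So if the irreducible modules $L_\epsilon$
have the same normalized character $\chi$ along a sequence $\epsilon\to0$, then
$\chi(L_0)\le\chi$.

To state the second, let $\fl\subset\fm\subset gl_n$ be \emph{Levi
subalgebras}. By this we mean subalgebras spanned by the $E_{ij}$ with
$i\sim j$, for some equivalence relation on $\{1,\dots,n\}$. The positive roots
are $\alpha_{ij}$, $i<j$. Let $\rho_\fm$ be the half-sum of positive roots of
$\fm$, and let $L_\fm(\mu)$ be the irreducible $\fm$-module with highest weight
$\mu\in\C^n$. Let $\Phi$ be the set of positive roots of $\fm$ that are not
roots of $\fl$. If $\mu_i-\mu_j\notin\Z$ for all $\alpha_{ij}\in\Phi$, then
\begin{equation}\label{eq:KL}
 \chi(L_\fm(\mu))=\chi\big(L_\fl(\mu+\rho_\fm-\rho_\fl)\big)
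 \prod_{\alpha\in\Phi}(1-e^{-\alpha})^{-1}.
\end{equation}
This follows from the Kazhdan--Lusztig theorem for arbitrary weights
([S, Theorem 11], see also [H, \S13.13]). By that theorem, the coefficients
that express an irreducible character through Verma characters depend only on
the integral root system and on the $\rho$-shifted highest weight. These data
are the same for the two modules in \eqref{eq:KL}.

Now consider the current algebra $gl_n[\xi]$. Given polynomials
$\nu=(\nu_1(x),\dots,\nu_n(x))$, let $L(\nu)$ be the irreducible highest weight
module in which $E_{ii}\xi^k$ acts on the highest weight vector by
$\nu_i^{(k)}(0)$. Its character is taken with respect to the diagonal matrices
in $gl_n$. Put
\begin{equation}\label{eq:d}
 d_{ij}=\begin{cases}0&\text{if }\nu_i-\nu_j\in\Z,\\
 1+\deg(\nu_i-\nu_j)&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:current}
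Let $\fl$ be the Levi subalgebra spanned by the $E_{ij}$ with $d_{ij}=0$, and
let $\kappa=\nu(0)+\frac12\sum_{i<j}d_{ij}\alpha_{ij}$. Then
$$
 \chi(L(\nu))=\chi(L_\fl(\kappa))\prod_{i<j}(1-e^{-\alpha_{ij}})^{-d_{ij}}.
$$
\end{proposition}

\begin{proof}
Let $\ell_{ij}=\max\{0,\deg(\nu_i-\nu_j)\}$. Then
$\ell_{iq}\le\max\{\ell_{ij},\ell_{jq}\}$. Let $\fm$ be the Levi subalgebra
defined by $\ell_{ij}=0$, and put
\begin{align*}
 \kappa'&=\nu(0)+\tfrac12\sum_{i<j,\ \ell_{ij}>0}(\ell_{ij}+1)\alpha_{ij},\\
 \chi'&=\chi(L_\fm(\kappa'))\prod_{i<j,\ \ell_{ij}>0}
 (1-e^{-\alpha_{ij}})^{-\ell_{ij}-1}.
\end{align*}
If $\ell_{ij}=0$, then $\ell_{ip}=\ell_{jp}$ for all $p$, and hence
$\kappa'_i-\kappa'_j\equiv\nu_i-\nu_j$ mod $\Z$. So by \eqref{eq:KL} it is
enough to prove that $\chi(L(\nu))=\chi'$.

\emph{Upper bound.} We deform the highest weight. Fix
$\ell\ge1$ with $\ell\ge\deg\nu_i$ for all $i$. For $0\le k\le\ell$, let
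$\fm_k$ be the Levi subalgebra defined by $\ell_{ij}<\max\{k,1\}$, and put
$\rho_k=\rho_{gl_n}-\rho_{\fm_k}$. A root $\alpha_{ij}$ with $\ell_{ij}>0$ lies
outside $\fm_k$ exactly for $0\le k\le\ell_{ij}$. Hence
$\kappa'=\nu(0)+\sum_{k=0}^\ell\rho_k$. For $\epsilon\ne0$, define
$\nu^\epsilon(x)$ and the vectors $\mu^k\in\C^n$ by
$$
 \nu^\epsilon(x)=\nu\Big(\frac{e^{\epsilon x}-1}{\epsilon}\Big)
 +\sum_{k=1}^\ell(1-e^{k\epsilon x})\rho_k
 =\sum_{k=0}^\ell e^{k\epsilon x}\mu^k .
$$
The Taylor coefficients of $\nu^\epsilon$ tend to those of $\nu$ as
$\epsilon\to0$. Evaluation at the points $\xi=k\epsilon$ maps $gl_n[\xi]$ onto
$gl_n^{\oplus(\ell+1)}$. So the irreducible module with highest weight
$\nu^\epsilon$ is $\bigotimes_kL_{gl_n}(\mu^k)$.

If $\alpha_{ij}$ lies outside $\fm_k$, then $\mu^k_i-\mu^k_j$ is a polynomial
in $\epsilon^{-1}$ of degree $\ell_{ij}>0$. It is therefore not an integer,
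provided $\epsilon$ avoids a countable set. On the coroots of $\fm_k$, the
weight $\mu^k+\rho_k$ vanishes if $k\ge1$, and agrees with $\kappa'$ if $k=0$.
Applying \eqref{eq:KL} to each factor, we find that the tensor product has
normalized character $\chi'$ for all such $\epsilon$. By semicontinuity,
$\chi(L(\nu))\le\chi'$.

\emph{Lower bound.} We contract the Lie algebra. Adjoin to $gl_n[\xi]$ a
central element $\mathbf 1$, acting on $L(\nu)$ as the identity. Put
$c_{i,0}=0$ and $c_{i,k}=\nu_i^{(k)}(0)$ for $k\ge1$. For $\epsilon\ne0$, a
basis is formed by $\mathbf 1$ and the elements
$$
 X^k_{ij}=\epsilon^{\ell_{ij}-2k}
 \big(E_{ij}\xi^k-\delta_{ij}c_{i,k}\mathbf 1\big).
$$
On the highest weight vector, $X^0_{ii}$ acts by $\nu_i(0)$ and $X^k_{ii}$ acts
by $0$ for $k\ge1$, independently of $\epsilon$. The bracket is
\begin{align*}
 [X^k_{ij},X^m_{pq}]={}&
 \delta_{jp}\,\epsilon^{\ell_{ij}+\ell_{jq}-\ell_{iq}}X^{k+m}_{iq}
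 -\delta_{qi}\,\epsilon^{\ell_{pi}+\ell_{ij}-\ell_{pj}}X^{k+m}_{pj}\\
 &+\delta_{jp}\delta_{qi}\,\epsilon^{2(\ell_{ij}-k-m)}
 (c_{i,k+m}-c_{j,k+m})\mathbf 1 .
\end{align*}
The exponent $\ell_{ij}+\ell_{jq}-\ell_{iq}$ is non-negative, and it is zero
exactly when $\ell_{ij}=0$ or $\ell_{jq}=0$. The last term vanishes when
$k+m>\ell_{ij}$. So the bracket has a limit at $\epsilon=0$.

In the limit algebra, the $X^k_{ij}$ with $k>\ell_{ij}>0$ span an ideal. The
quotient is $\fm[\xi]\ltimes(Z\oplus\C\mathbf 1)$, where $Z$ is spanned by the
$X^k_{ij}$ with $\ell_{ij}>0$ and $0\le k\le\ell_{ij}$. Here
$Z\oplus\C\mathbf 1$ is a Heisenberg algebra, in which $X^k_{ij}$ is paired
non-trivially with $X_{ji}^{\ell_{ij}-k}$. Let $Z_+$ and $Z_-$ be the
Lagrangian subspaces given by $i<j$ and $i>j$, and let $F=S(Z_-)$ be the Fock
module.

The algebra $\fm[\xi]$ acts on $F$ through the oscillator representation of
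$sp(Z)$. Its positive root vectors kill the vacuum for weight reasons. The
element $X^k_{ii}$ multiplies the vacuum by
$\frac12\tr_{Z_-}\operatorname{ad}X^k_{ii}$. This trace is zero for $k\ge1$,
and for $k=0$ it gives the weight $\nu(0)-\kappa'$.

Let $Z$, $\mathbf 1$ and $\xi\fm[\xi]$ act by zero on $L_\fm(\kappa')$. Since
$F$ is irreducible over the Heisenberg algebra, every submodule of
$F\otimes L_\fm(\kappa')$ has the form $F\otimes U$ with $U$ stable under
$\fm$. So $F\otimes L_\fm(\kappa')$ is the irreducible module of the limit
algebra with the prescribed highest weight. Its normalized character is
$\chi'$. By semicontinuity, $\chi'\le\chi(L(\nu))$.
\end{proof}

We return to a quasi-finite module $V_c(\lambda)$. Let $\Gamma\subset\C$ be a
finite union of classes mod $\Z$ that contains all $r$ with $p_r\ne0$. Write
$r>s$ if $r-s$ is a positive integer. Let $\fg$ be the Lie algebra spanned by
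the matrix units $E_{rs}$ with $r,s\in\Gamma$ and $r-s\in\Z$. Its positive
roots are $\alpha_{rs}$, $r>s$. The polynomials \eqref{eq:nu} define an
irreducible highest weight $\fg[\xi]$-module $L(\nu)$, as above.

By [KR1, Theorems 4.5 and 4.6], $V_c(\lambda)$ is realized on the space
$L(\nu)$, with $t^kf(D)$ acting as $\sum_rE_{r+k,r}f(r+\xi)$ for $k\ne0$. (In
[KR1] this is phrased for a central extension of the algebra of matrices with
finitely many non-zero diagonals, the simple coroots having the labels
$p_r=\nu_r-\nu_{r-1}$. The extension splits over finite matrices. Since almost
all $p_r$ vanish, the above sums are finite on each vector.) We set
$\chi(V_c(\lambda))=\chi(L(\nu))$. The substitution
$e^{-\alpha_{rs}}\mapsto q^{r-s}$ turns this into the specialized character
$\chi_q=\tr q^{\lambda(D)-D}$.

\begin{theorem}\label{th:char}
Let $V_c(\lambda)$ be quasi-finite. For $r,s\in\Gamma$ with $r-s\in\Z$, define
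$d_{rs}$ by \eqref{eq:nu} and \eqref{eq:d}. Let $\fl\subset\fg$ be spanned by
the $E_{rs}$ with $d_{rs}=0$, and let $\kappa$ be a weight such that
\begin{equation}\label{eq:kappa}
 \kappa_r-\kappa_s=\nu_r-\nu_s+\sum_{r>u>s}d_{ru}
 \qquad\text{whenever $r>s$ and $d_{rs}=0$.}
\end{equation}
Then
$$
 \chi(V_c(\lambda))=\chi(L_\fl(\kappa))\prod_{r>s}(1-e^{-\alpha_{rs}})^{-d_{rs}}.
$$
\end{theorem}

\begin{proof}
Both sides factor over the classes mod $\Z$, so we may assume that $\Gamma$ is
a single class. The Shapovalov pairing at depth $\eta$ involves only the
$E_{rs}\xi^k$ with $r,s$ in a finite interval containing the support of $\eta$.
List this interval in decreasing order and apply Proposition
\ref{prop:current}. If $d_{rs}=0$, then $d_{ru}=d_{su}$ for all $u$. Hence the
weight $\kappa$ of that proposition satisfies \eqref{eq:kappa}, whichever
interval is chosen.
\end{proof}

Let $\varphi(q)=\prod_{j\ge1}(1-q^j)$.

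\begin{corollary}\label{cor:typical}
\textup{(a)} Let $(P,Q)\in\X_N$. Suppose that $\deg g_r=m_r-1$ and
$g_r\notin\Z$ for each root $r$ of $P$, and that $g_r-g_s\notin\Z$ for any two
roots $r>s$. Then
$$
 \chi_q\big(V_{-N}(\lambda_{P,Q})\big)=\frac1{\varphi(q)^{2N}}
 \prod_{\substack{r>s\\P(r)=P(s)=0}}(1-q^{r-s})^{m_r+m_s-1-\deg(g_r-g_s)}.
$$
\textup{(b)} Every coprimitive module satisfies $\chi_q\le\varphi(q)^{-2N}$.
\end{corollary}

\begin{proof}
(a) By \eqref{eq:pg}, $d_{rs}=0$ if neither $r$ nor $s$ is a root of $P$. If
only $r$ is a root, $d_{rs}=m_r$. If both are roots and $r\ne s$, then
$d_{rs}=1+\deg(g_r-g_s)$. For non-roots $r>s$, formula \eqref{eq:kappa} gives
$\kappa_r-\kappa_s=M_s-M_r+\sum_{r>u>s}m_u=0$. So $L_\fl(\kappa)$ is
one-dimensional. It remains to note that
$\prod_{s\in r+\Z,\,s\ne r}(1-q^{|r-s|})^{-m_r}=\varphi(q)^{-2m_r}$, and to
correct the exponent at each pair of roots from $m_r+m_s$ to $d_{rs}$.

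(b) The pairs for which $P$ has simple roots, distinct mod $\Z$, and $Q/P$ has
non-integral residues at these roots are dense in $\X_N$. Apply (a) and
semicontinuity for $\hd$.
\end{proof}

\section{The VOA $\W_{1+\infty,-N}$ and its $C_2$-algebra}

Modules over a VOA $V=\bigoplus_{n\ge0}V_n$ are assumed to be $\Z_+$-graded. We
recall two constructions of Zhu [Zh].

The \emph{Zhu algebra} $A(V)$ is an associative algebra, which as a vector
space is a quotient of $V$. The class $[a]$ of $a\in V$ acts on the top level
of any $V$-module as the degree zero Fourier component of $Y(a,z)$. Taking top
levels gives a bijection between the isomorphism classes of irreducible
$V$-modules and those of irreducible $A(V)$-modules.

The \emph{$C_2$-algebra} $R(V)$ is the quotient of $V$ by the span of all
${:}(\partial a)b{:}$. The normally ordered product makes it a graded
commutative algebra, and $\Spec R(V)$ is the \emph{associated scheme} of $V$.
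We write $\bar a$ for the class of $a$, so that $\overline{\partial a}=0$. The
images $F_nA(V)$ of $\bigoplus_{j\le n}V_j$ filter $A(V)$. The map
$\bar a\mapsto[a]$ defines a surjective homomorphism of graded algebras
[ALY, Sect.~3]:
\begin{equation}\label{eq:RA}
 R(V)\longrightarrow\gr A(V).
\end{equation}

From now on, $\W=\W_{1+\infty,-N}$. This is the module $V_{-N}(0)$, with the
VOA structure generated by the fields $J^l(z)=\sum_kJ^l_kz^{-k-l-1}$ of weight
$l+1$ [FKRW, Theorem 3.1]. Let $\cS$ be the vertex algebra of the free charged
bosons $\gamma^p,\gamma^{*p}$ $(p=1,\dots,N)$, with
$\gamma^{*p}(z)\gamma^q(w)\sim\delta_{pq}/(z-w)$. Kac and Radul [KR2] proved
that $\W\cong\cS^{GL_N}$. Under this isomorphism $J^l=-\omega_{0,l}$, where
$$
 \omega_{i,k}=\sum_{p=1}^N{:}\partial^i\gamma^p\,\partial^k\gamma^{*p}{:}\,.
$$

Let $Y=\C[y_0,y_1,\dots]$. We give $y_l$ \emph{degree} $1$ and \emph{weight}
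$l+1$. For strictly increasing sequences $I=(i_1,\dots,i_n)$ and
$K=(k_1,\dots,k_n)$ in $\Z_+$, define the Hankel minor
$$
 [I|K]=\det(y_{i_p+k_q})_{p,q=1}^n .
$$
Let $\pi:Y\to R(\W)$ be the homomorphism with $\pi(y_l)=-\bar J^l$. It
preserves weight.

\begin{lemma}\label{lem:rel}
The map $\pi$ is surjective. For all $I,K$ of length $N+1$, its kernel contains
an element of the form
$$
 D_{I,K}=[I|K]+(\text{terms of degree}\le N).
$$
\end{lemma}

\begin{proof}
We have $\partial\omega_{i,k}=\omega_{i+1,k}+\omega_{i,k+1}$, and therefore
\begin{equation}\label{eq:hankel}
 \bar\omega_{i,k}=(-1)^i\pi(y_{i+k})\quad\text{in }R(\W).
\end{equation}

We now recall the relations of [L, Sect.~4]. As a $GL_N$-module, $\cS$ is the
polynomial algebra in the variables $\partial^i\gamma^p$ and
$\partial^k\gamma^{*p}$. Let $\cS_{\le d}$ be the space of polynomials of
degree at most $d$. By Wick's theorem, the normally ordered product of elements
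of $\cS_{\le d}$ and $\cS_{\le d'}$ equals their ordinary product modulo
$\cS_{\le d+d'-2}$. By the first fundamental theorem of invariant theory, the
invariant polynomials are generated by the $\omega_{i,k}$. Induction on $d$
shows that $\W\cap\cS_{\le2d}$ is spanned by normally ordered products of at
most $d$ of the $\omega_{i,k}$. Together with \eqref{eq:hankel}, this proves
that $\pi$ is surjective.

Over the polynomial algebra, the matrix $(\omega_{i_p,k_q})$ of size $N+1$ is
the product of an $(N+1)\times N$ matrix and an $N\times(N+1)$ matrix. So its
determinant is zero. Hence the normally ordered determinant
$$
 \sum_{\sigma\in S_{N+1}}\operatorname{sgn}(\sigma)\,
 {:}\omega_{i_1,k_{\sigma(1)}}\cdots\omega_{i_{N+1},k_{\sigma(N+1)}}{:}
$$
lies in $\W\cap\cS_{\le2N}$. It is thus a linear combination of normally
ordered products of at most $N$ of the $\omega_{i,k}$. Project this identity to
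$R(\W)$. By \eqref{eq:hankel}, the determinant becomes $\pm\pi([I|K])$, and the
other side becomes the image of a polynomial of degree at most $N$.
\end{proof}

\section{Hankel minors and the algebra of highest weights}

Define a map $\C^{2n}\to\X_n$ by
\begin{equation}\label{eq:ab}
 P=\prod_{i=1}^n(u-a_i),\qquad \frac QP=\sum_{i=1}^n\frac{b_i}{u-a_i}.
\end{equation}
Its image is dense. So it identifies $\C[\X_n]$ with a graded subalgebra of
$\C[a,b]=\C[a_1,\dots,a_n,b_1,\dots,b_n]$, where all $a_i$ and $b_i$ have
degree $1$. Under this identification $z_l=\sum_ib_ia_i^l$.

Since $Q$ is the polynomial part of $P\sum_lz_lu^{-l-1}$, its coefficients are
related to $z_0,\dots,z_{n-1}$ by a unitriangular substitution. Hence
\begin{equation}\label{eq:coord}
 \C[\X_n]=\Lambda_n\otimes\C[z_0,\dots,z_{n-1}].
\end{equation}
Here $\Lambda_n=\C[e_1,\dots,e_n]$ is the algebra of symmetric polynomials in
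$n$ variables, and the $e_j$ are the elementary ones.

Let $\tau_n:Y\to\C[a,b]$ be the homomorphism with $\tau_n(y_l)=z_l$. Let
$\I_n\subset Y$ be the ideal generated by the Hankel minors of size $n$. Put
$(q)_j=(1-q)\cdots(1-q^j)$. The first assertion below is the classical
description of the secant varieties of rational normal curves (cf.\ [E, C]). We
include a proof, which also gives the second assertion.

\begin{proposition}\label{prop:hankel}
The kernel of $\tau_n$ is $\I_{n+1}$. The Hilbert series of $Y/\I_{n+1}$ with
respect to weight is $\sum_{j=0}^nq^{j^2}/(q)_j^2$.
\end{proposition}

\begin{proof}
The case $n=0$ is clear, and we use induction on $n$. The matrix $(z_{i+k})$ is
a sum of $n$ matrices of rank one, so $\tau_n(\I_{n+1})=0$. Setting $b_n=0$
shows that $\ker\tau_n\subset\ker\tau_{n-1}=\I_n$. It remains to show that
$\tau_n$ is injective on $\I_n/\I_{n+1}$, and that this quotient has Hilbert
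series $q^{n^2}/(q)_n^2$.

Define a linear map $\langle\,\cdot\,\rangle_n:\C[u_1,\dots,u_n]\to Y$ by
$\langle u_1^{l_1}\cdots u_n^{l_n}\rangle_n=y_{l_1}\cdots y_{l_n}$. It is
invariant under permutations of the variables. Let $v_I=\det(u_p^{i_q})$, and
let $v_n=\prod_{p<q}(u_q-u_p)$ be the Vandermonde determinant. Expanding the
determinants gives $\langle v_Iv_K\rangle_n=n!\,[I|K]$. The antisymmetrization
of any polynomial is a linear combination of the $v_K$. Therefore
\begin{equation}\label{eq:vG}
 \langle v_nG\rangle_n\in\I_n\quad\text{for every polynomial }G.
\end{equation}
Since $v_Iv_K\in v_n^2\Lambda_n$, the elements $\langle v_n^2f\rangle_n$ with
$f\in\Lambda_n$ generate $\I_n$.

Apply \eqref{eq:vG} in $n+1$ variables to $G=v_nf\,u_{n+1}^l$. Using
$v_{n+1}=v_n\prod_{p\le n}(u_{n+1}-u_p)$, we obtain
$$
 \sum_{j=0}^n(-1)^j\langle v_n^2fe_j\rangle_n\;y_{l+n-j}\in\I_{n+1}
 \qquad(f\in\Lambda_n,\ l\ge0).
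$$
Consider a product of $\langle v_n^2f\rangle_n$ with a monomial of $Y$. Modulo
$\I_{n+1}$, this relation replaces a factor $y_{l+n}$ of the monomial by
factors with smaller index. By induction on the weight of the monomial, the map
$$
 \Lambda_n\otimes\C[y_0,\dots,y_{n-1}]\longrightarrow\I_n/\I_{n+1},\qquad
 f\otimes g\longmapsto\langle v_n^2f\rangle_n\,g,
$$
is surjective.

For any $G$ we have
$\tau_n\langle G\rangle_n=\sum_{i_1,\dots,i_n}b_{i_1}\cdots b_{i_n}
G(a_{i_1},\dots,a_{i_n})$. So the composition of the above map with $\tau_n$ is
$$
 f\otimes g\longmapsto n!\,b_1\cdots b_n\,v_n(a)^2\,f(a)\,g(z_0,\dots,z_{n-1}),
$$
which is injective by \eqref{eq:coord}. Hence the map is bijective, and
$\tau_n$ is injective on $\I_n/\I_{n+1}$. The element
$\langle v_n^2\rangle_n$ has weight $n^2$, and each of the two tensor factors
has Hilbert series $1/(q)_n$. This gives the stated series.
\end{proof}

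Now take $n=N$. Define $h_l\in\C[\X_N]$ by $h_l(P,Q)=-\lambda_{P,Q}(J^l_0)$,
and let $\bar h_l$ be its homogeneous component of top degree. Substituting
$e^x=1+w$ in \eqref{eq:coprim} and using $(1+w)^D=\sum_l[D]_lw^l/l!$, we find
\begin{equation}\label{eq:h}
 h_l=\sum_{i=1}^N\Big(b_i[a_i]_l+\frac{[a_i]_{l+1}}{l+1}\Big),\qquad
 \bar h_l=\sum_{i=1}^N\Big(b_ia_i^l+\frac{a_i^{l+1}}{l+1}\Big).
\end{equation}
These generate two subalgebras of $\C[\X_N]$:
$$
 \cA_N=\C[h_0,h_1,\dots],\qquad\cR_N=\C[\bar h_0,\bar h_1,\dots].
$$

\begin{proposition}\label{prop:finite}
The algebras $\cA_N$ and $\cR_N$ are finitely generated. The algebra $\C[\X_N]$
is a finite module over each of them, and is the normalization of each. The map
$\X_N\to\Spec\cA_N$ is surjective, and the map $\X_N\to\Spec\cR_N$ is
bijective.
\end{proposition}

\begin{proof}
By \eqref{eq:h},
$$
 \frac Nu+\sum_{l\ge0}(l+1)\bar h_l\,u^{-l-2}=\frac{P'}{P}-\Big(\frac QP\Big)'.
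$$
A derivative has no residues, so the right-hand side has residue $m_r$ at
$u=r$. Thus the values of the $\bar h_l$ determine $P$. They then determine
$(Q/P)'$, and hence $Q/P$, which vanishes at infinity. So the $\bar h_l$
separate the points of $\X_N$.

In particular, their only common zero is $(u^N,0)$. The quotient of $\C[\X_N]$
by the ideal they generate is therefore finite-dimensional. Choose finitely
many homogeneous elements whose images span it. By induction on the degree,
these elements generate $\C[\X_N]$ as an $\cR_N$-module. Since $h_l-\bar h_l$
has lower degree than $\bar h_l$, the same induction shows that they generate
it as an $\cA_N$-module. By the Artin--Tate lemma, both algebras are finitely
generated. Both maps are finite and dominant, hence surjective.

It remains to show that both maps are birational. For $\cR_N$ this follows from
injectivity. For $\cA_N$ it suffices to find a Zariski dense set of points that
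are alone in their fibres. Take $(P,Q)$ as in \eqref{eq:ab}, with the $a_i$
distinct mod $\Z$ and $b_i\ne0,1$. By \eqref{eq:pg}, $p_r\ne0$ exactly for
$r\in\{a_i,a_i+1\}$, $i=1,\dots,N$. Suppose $(P_1,Q_1)$ gives the same weight.
By \eqref{eq:pg}, the sum of $-p_r$ over a class mod $\Z$ is the number of
roots of $P_1$ in that class. So $P_1$ has exactly one root $a_i'$ in
$a_i+\Z$. Applying \eqref{eq:pg} again, we get
$\{a_i,a_i+1\}\subset\{a_i',a_i'+1\}$. Hence $P_1=P$, and then $Q_1=Q$.
\end{proof}

\section{Irreducible modules over $\W_{1+\infty,-N}$}

We use the following result of Adamovi\'c [A, Theorem 5.2], which he proved by
embedding $\W$ in a Heisenberg VOA of rank $2N$. \emph{For every
$(a,b)\in\C^{2N}$, the $\hd$-module $V_{-N}(\lambda)$ with}
\begin{equation}\label{eq:adam}
 \Delta_\lambda(x)=-\sum_{i=1}^N\Big(\frac{e^{a_ix}-1}{e^x-1}+b_ie^{a_ix}\Big)
\end{equation}
\emph{is a module over the VOA $\W$.} These are the coprimitive modules
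attached to the pairs \eqref{eq:ab}.

Each of these modules has a one-dimensional top level, on which $A(\W)$ acts by
a character. Letting $(a,b)$ vary, we obtain a homomorphism $\theta$ from
$A(\W)$ to the algebra of functions on $\C^{2N}$, with $\theta([J^l])=-h_l$.

\begin{theorem}\label{th:zhu}
The assignments $[J^l]\mapsto-h_l$ and $\bar J^l\mapsto-\bar h_l$ define
isomorphisms
$$
 A(\W_{1+\infty,-N})\cong\cA_N,\qquad R(\W_{1+\infty,-N})\cong\cR_N .
$$
The map $R(\W)\to\gr A(\W)$ is an isomorphism, and the Hilbert series of
$R(\W)$ is $\sum_{j=0}^Nq^{j^2}/(q)_j^2$.
\end{theorem}

\begin{proof}
The maps $\pi$ and \eqref{eq:RA} are surjective. So $F_nA(\W)$ is spanned by
products of the $[J^l]$ of total weight at most $n$. Hence $\theta$ maps
$A(\W)$ onto $\cA_N$, and it maps $F_nA(\W)$ to polynomials of degree at most
$n$. We obtain homomorphisms
\begin{equation}\label{eq:chain}
 Y\xrightarrow{\ \pi\ }R(\W)\longrightarrow\gr A(\W)
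 \xrightarrow{\ \gr\theta\ }\C[a,b].
\end{equation}
Their composition $\psi$ sends $y_l$ to $\bar h_l$.

We claim that $\ker\psi=\ker\pi$. Let $f\ne0$ be an element of $\ker\psi$ of
degree $d$, and let $f_d$ be its homogeneous component of degree $d$. By
\eqref{eq:h}, $\bar h_l$ is the sum of $z_l$, which is linear in $b$, and a
term that does not involve $b$. So the component of $\psi(f)$ of degree $d$ in
$b$ is $\tau_N(f_d)$. This component vanishes, and Proposition
\ref{prop:hankel} gives
$$
 f_d=\sum_{I,K}g_{I,K}\,[I|K],
$$
where the minors have size $N+1$ and the $g_{I,K}$ are homogeneous of degree
$d-N-1$. By Lemma \ref{lem:rel}, the element $\sum g_{I,K}D_{I,K}$ lies in
$\ker\pi\subset\ker\psi$. Subtracting it from $f$ leaves an element of
$\ker\psi$ of degree less than $d$. The claim follows by induction on $d$.

The first two maps in \eqref{eq:chain} are surjective. By the claim, the second
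is bijective, and $\gr\theta$ is injective with image $\cR_N$. It follows that
$\theta$ is injective.

The argument also shows that the top degree components of the elements of
$\ker\pi$ span exactly $\I_{N+1}$. Both ideals are homogeneous for the weight,
and the weight spaces of $Y$ are finite-dimensional. So $R(\W)$ and
$Y/\I_{N+1}$ have the same Hilbert series, which is given by Proposition
\ref{prop:hankel}.
\end{proof}

Combining this with Proposition \ref{prop:finite}, we get:

\begin{corollary}
The Zhu algebra of $\W_{1+\infty,-N}$ is a commutative integral domain of
dimension $2N$. The associated scheme is reduced and irreducible of dimension
$2N$. Its normalization is $\C^{2N}$, and the normalization map is bijective.
\end{corollary}

\begin{theorem}\label{th:main}
Every irreducible $\W_{1+\infty,-N}$-module is isomorphic to some
$V_{-N}(\lambda)$. For a weight $\lambda$, the following are equivalent:
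\begin{enumerate}
\item[\textup{(a)}] $V_{-N}(\lambda)$ is a module over the VOA
$\W_{1+\infty,-N}$;
\item[\textup{(b)}] $V_{-N}(\lambda)$ is coprimitive;
\item[\textup{(c)}] $V_{-N}(\lambda)$ is quasi-finite, and the integers $\mu_r$
of Proposition \ref{prop:test} are at most $N$.
\end{enumerate}
Each such $\lambda$ equals $\lambda_{P,Q}$ for only finitely many $(P,Q)$. The
characters of these modules are given by Theorem \ref{th:char}.
\end{theorem}

\begin{proof}
The algebra $A(\W)\cong\cA_N$ is commutative and finitely generated, so its
irreducible modules are its characters. By Proposition \ref{prop:finite}, these
characters are exactly the evaluations at points $(P,Q)\in\X_N$, and each
arises from finitely many points.

Let $L$ be the irreducible $\W$-module that corresponds to evaluation at
$(P,Q)$. The fields $J^l(z)$ generate $\W$, so $L$ is irreducible over $\hd$.
Its top level is one-dimensional, and $J^l_0$ acts on it by
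$-h_l(P,Q)=\lambda_{P,Q}(J^l_0)$. Hence $L\cong V_{-N}(\lambda_{P,Q})$. By Zhu's
correspondence, this proves the first assertion and the equivalence of (a) and
(b). The equivalence of (b) and (c) is Proposition \ref{prop:test}.
\end{proof}

\begin{corollary}
The module $V_{-N}(\lambda_{P,Q})$ belongs to the family \eqref{eq:adam} if and
only if $Q/P$ has no multiple pole. For $N\ge2$, the irreducible
$\W_{1+\infty,-N}$-modules outside this family form a set of dimension $2N-1$.
Thus \textup{[A, Conjecture 5.1]} holds only for $N=1$.
\end{corollary}

\begin{proof}
If $Q/P$ has no multiple pole, then $(P,Q)$ has the form \eqref{eq:ab}.
Conversely, for a weight \eqref{eq:adam} all $p_r$ are constant. By
\eqref{eq:pg}, all $g_r=\nu_r+M_r$ are then constant, for any pair $(P,Q)$ that
gives this weight. This means that $Q/P$ has no multiple pole.

For $N\ge2$, the pairs with a multiple pole lie in the hypersurface of $\X_N$
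where $P$ has a multiple root. They include the dense open part of it where $P$
and $Q$ are coprime. The map $\X_N\to\Spec\cA_N$ is finite, so it preserves
dimension.
\end{proof}

\begin{example}
(a) Let $N=1$. Then $h_0=a+b$, and $[h_0]_{l+1}/(l+1)-h_l$ is divisible by
$b(b-1)$ for all $l$. Put $T=b(b-1)/2$ and $W=b(b-1)(2b-1)/6$. For $l=1$ and
$l=2$ this difference equals $T$ and $2T(h_0-1)-2W$. Hence
$\cA_1=\C[h_0,T,W]$, with the single relation $9W^2=T^2(8T+1)$. This recovers
the curve found in [W].

(b) Let $\Delta_\lambda$ be a polynomial of degree $d\ge1$, and let $c=-N$.
Then $\nu_0=-\Delta_\lambda-N$, $\nu_r=-N$ for $r=1,2,\dots$, and all other
$\nu_r$ vanish. So $\mu_0=d+1$, and from there $\mu_r$ increases by $1$ at each
step unless it has reached $N$. Thus $V_{-N}(\lambda)$ is a
$\W_{1+\infty,-N}$-module if and only if $d<N$. None of these modules belongs
to the family \eqref{eq:adam}. The simplest has $N=2$ and
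$\Delta_\lambda(x)=hx$ with $h\ne0$. By Corollary \ref{cor:typical}, its
character is $\tr q^{-D}=q^h/\varphi(q)^4$.
\end{example}

\begin{remark}
The irreducible $\W_{1+\infty,c}$-modules are now known for every $c$. For
$c\notin\Z$ they are all the $V_c(\lambda)$, and for a positive integer $c$
they are the primitive modules [FKRW]. For $c=0$ there is only the trivial
module. For a negative integer $c$ they are the coprimitive modules.
\end{remark}

\end{document}
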